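# Analytic discs in distinct Gleason parts: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aron, Dimant, Lassalle and Maestre proved that, for every infinite-dimensional complex Banach space $X$, the fiber over $0$ of the spectrum of $H^\infty(B_X)$ contains a copy of $(\beta\mathbb N\setminus\mathbb N)\times\mathbb D$ whose slices are analytic discs in distinct Gleason parts. They deduced the same for every interior fiber when $X=c_0$. We give a short proof that uses only the Hahn–Banach theorem, Montel's theorem and ultrafilter limits. The method also extends the result to every fiber of every infinite-dimensional space.

## 1. Introduction

Let $X$ be a complex Banach space with open unit ball $B$. Let $\mathcal M$ be the set of nonzero homomorphisms $H^\infty(B)\to\mathbb C$, with the weak-star topology. The *fiber* over a point $z$ of the closed unit ball of $X^{**}$ is
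$$\mathcal M_z=\{\varphi\in\mathcal M:\ \varphi|_{X^*}=z\}.$$
The *Gleason parts* are the classes of the equivalence relation $\|\varphi-\psi\|<2$. Evaluation at $0$ is denoted by $\delta_0$.

We regard $\beta\mathbb N$ as the space of ultrafilters on $\mathbb N=\{1,2,\dots\}$. For $J\subset\mathbb N$, let $\chi_J(p)$ be $1$ if $J\in p$ and $0$ otherwise. These functions separate the points of $\beta\mathbb N$ and generate its topology. We parametrize discs by the half-plane $\mathbb H=\{\operatorname{Re}w>0\}$, which is conformally equivalent to $\mathbb D$.

For $K\subset\beta\mathbb N$, call a map $\Psi:K\times\mathbb H\to\mathcal M_z$ a **separated family of discs** if:

* **(E)** $\Psi$ is a homeomorphism onto its image, and $w\mapsto\Psi(p,w)(f)$ is holomorphic for all $p\in K$ and $f\in H^\infty(B)$;
* **(a)** $\|\Psi(p,w)-\delta_0\|=2$ for all $p$ and $w$;
* **(b)** $\|\Psi(p,w)-\Psi(q,v)\|=2$ for all $p\ne q$ and all $w,v$.

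Thus different discs lie in different Gleason parts, and none lies in the part of $\delta_0$.

**Theorem 1.** *There is a separated family of discs $(\beta\mathbb N\setminus\mathbb N)\times\mathbb H\to\mathcal M_z$ in each of the following cases:*

*(i) $X$ is any infinite-dimensional Banach space and $z=0$;*

*(ii) $X=c_0$ and $z$ is any point of the closed unit ball of $\ell_\infty$.*

Part (i) is Theorem 3.7 of Aron, Dimant, Lassalle and Maestre [1]. Part (ii) for $\|z\|<1$ is their Corollary 3.12. That corollary states (a) with $\delta_z$, the evaluation at $z$ of the canonical extension to the bidual, in place of $\delta_0$. This is equivalent, since $\delta_z$ and $\delta_0$ share a part by the Schwarz lemma.

### Previous work

The only earlier proof of (i) known to us is the one in [1]. It starts from the embedding of Cole, Gamelin and Johnson [4, Theorem 5.1 and Corollary 5.2]. Taken together, the argument has four stages.

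1. One finds a weak-star null sequence in the ball of $X^{**}$ in which the distance from each term to the span of its predecessors tends to $1$. This is a sharpened Josefson–Nissenzweig theorem. Its proof in [4, §2] uses the theorems of Borsuk, Dvoretzky, Rosenthal and Bourgain–Fremlin–Talagrand.
2. Bounded holomorphic functions are extended to the ball of $X^{**}$ by the Davie–Gamelin theorem [5].
3. After repeated passage to subsequences, one builds a Blaschke product and inverts it locally on a sequence of small discs.
4. Estimates for subproducts separate the Gleason parts.

To obtain (ii) for $\|z\|<1$, the paper [1] transports the fiber over $0$ by automorphisms of the ball of $\ell_\infty$, using the symmetric regularity of that space.

Dimant and Singer [7] later proved (ii) for all $\|z\|\le1$ by a direct Blaschke product construction. They even obtained copies of the ball of $\ell_\infty$ in place of discs, a refinement we do not address. For $X=\ell_p$, $1\le p<\infty$, every interior fiber meets $2^{\mathfrak c}$ parts. This is due to Carando, Dimant and Rodríguez [3], following Dimant, Lassalle and Maestre [6], and holds already for the algebra of uniformly continuous holomorphic functions. These later results concern specific sequence spaces.

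### What is new

Sections 2 and 3 prove Theorem 1 from scratch, with none of the four stages above. The discs lie in $B$ itself before the limit is taken, and are given by an explicit formula. Two observations make this possible.

* A weakly null *ultrafilter* is enough, and any dense sequence in an infinite-dimensional sphere supplies one. The only separation needed between the vectors can be arranged by multiplying them by unimodular scalars.
* Sums of functions with positive real part can replace Blaschke products. One identity, (3) below, then gives both the embedding and the separation of parts.

Section 4 uses the same method to prove the following extension, which to our knowledge is new.

**Theorem 2.** *Let $X$ be infinite-dimensional and let $z\in X^{**}$ with $\|z\|\le1$. Then there is a separated family of discs $(\beta\mathbb N\setminus\mathbb N)\times\mathbb H\to\mathcal M_z$.*

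For completeness, Section 5 gives a short proof of the other principal result of [1], the description of the Gleason parts of $\mathcal A_u(B_{c_0})$.

Several ideas are borrowed. Taking limits of discs that approach the boundary is classical; see Hoffman [10]. Using one test function for each $J\subset\mathbb N$ comes from [4], and passing to tails of $J$ comes from [1]. A multiplicative analogue of (3) for $c_0$ appears in [7], where truncations of $z$ are also used. Summing kernels with positive real part is the device behind Fatou's construction of peak functions [9, Chapter 6].

## 2. The discs

Throughout, $\varepsilon_j=2^{-j^2}$.

**Lemma.** *Let $y_j\in X$ and $L_j\in X^*$ be unit vectors such that*
$$L_j(y_j)=1,\qquad |1-L_k(y_j)|\ge2^{-k}\quad\text{for }k<j. \tag{1}$$
*Let $z\in X^{**}$, and let $K$ be a nonempty set of free ultrafilters along each of which $y_j\to z$ weak-star. Put*
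$$x_j(w)=\frac{w}{w+\varepsilon_j}\,y_j,\qquad \Psi(p,w)(f)=\lim_{j\to p}f(x_j(w)).$$
*Then $\Psi:K\times\mathbb H\to\mathcal M_z$ is a separated family of discs.*

**Proof.** The scalars $w/(w+\varepsilon_j)$ lie in $\mathbb D$ and tend to $1$. Hence $x_j(w)\in B$ and $\Psi(p,w)\in\mathcal M_z$.

Fix $f\in H^\infty(B)$. By Montel's theorem, the functions $f\circ x_j$ lie in a set of holomorphic functions on $\mathbb H$ that is compact for locally uniform convergence. So $j\mapsto f\circ x_j$ extends continuously to $\beta\mathbb N$. Therefore $\Psi$ is jointly continuous and is holomorphic in $w$.

*The key identity.* For $J\subset\mathbb N$, put
$$h_J(x)=\sum_{k\in J}\frac{\varepsilon_k}{1-L_k(x)},\qquad c_J=\sum_{k\in J}\frac{\varepsilon_k}{1-z(L_k)}.$$
The first series converges uniformly on $rB$ for each $r<1$. So $h_J$ is holomorphic on $B$, and $\operatorname{Re}h_J\ge0$. The second series converges absolutely, because (1) gives $|1-z(L_k)|\ge2^{-k}$ in the limit.

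Fix $w\in\mathbb H$, and write $s=1/w\in\mathbb H$ and $a=L_k(y_j)$. The $k$-th term of the first series at $x_j(w)$ is
$$T_{kj}=\frac{\varepsilon_k(1+\varepsilon_js)}{1-a+\varepsilon_js}. \tag{2}$$
Let $D=|1-a+\varepsilon_js|$. Since $\operatorname{Re}(1-a)\ge0$,
$$D\ge\varepsilon_j\operatorname{Re}s,\qquad |1-a|\le D+\varepsilon_j|s|\le\Big(1+\frac{|s|}{\operatorname{Re}s}\Big)D.$$
So there is a constant $C$, depending only on $w$, such that
$$|T_{kj}|\le \frac{C\,\varepsilon_k}{\max(\varepsilon_j,\,|1-a|)}\le C\,2^{1-k}\qquad(k\ne j).$$
The last step uses $\varepsilon_j\ge\varepsilon_{k-1}$ when $k>j$, and (1) when $k<j$.

This bound is summable in $k$ and independent of $j$. We may therefore take the limit along $p\in K$ term by term in $\sum_{k\in J\setminus\{j\}}T_{kj}$, and that limit is $c_J$. The remaining term $T_{jj}=w+\varepsilon_j$ is present exactly when $j\in J$. Hence
$$\boxed{\ \lim_{j\to p}h_J(x_j(w))=c_J+w\,\chi_J(p).\ } \tag{3}$$

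For $t>0$, the map $g_t(u)=(t-u)/(t+u)$ is a homeomorphism of $\{\operatorname{Re}u\ge0\}$ onto $\overline{\mathbb D}\setminus\{-1\}$. So $g_t\circ h_J$ lies in the closed unit ball of $H^\infty(B)$, and
$$\Psi(p,w)(g_t\circ h_J)=g_t\big(c_J+w\,\chi_J(p)\big). \tag{4}$$

*Embedding.* By (4), for each $J$ the number $w\chi_J(p)$ is a continuous function of the point $\Psi(p,w)$. Taking $J=\mathbb N$ recovers $w$ continuously. Dividing by $w$ recovers every $\chi_J(p)$, and hence $p$, continuously. This proves (E).

*Gleason parts.* Given $p\ne q$ in $K$, choose $J\in p$ with $J\notin q$, and let $J_n=J\cap[n,\infty)$. Then $J_n\in p$ and $J_n\notin q$, while $c_{J_n}\to0$ and $h_{J_n}(0)\to0$. As $n\to\infty$, the values of $g_t\circ h_{J_n}$ at
$$\Psi(p,w),\qquad\Psi(q,v),\qquad\delta_0$$
therefore tend to $g_t(w)$, $1$ and $1$, respectively. Since $g_t(w)\to-1$ as $t\to0$, we get (b). The comparison with $\delta_0$ works for any $J\in p$ and gives (a). ∎

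## 3. Proof of Theorem 1

**(i)** Let $Y$ be a separable infinite-dimensional subspace of $X$. Partition $\mathbb N$ into infinite sets $N_1,N_2,\dots$. Choose unit vectors $u_j\in Y$ so that, for every $n$, the set $\{u_j:j\in N_n\}$ is norm dense in the unit sphere of $Y$.

*The ultrafilters.* Let
$$K=\{p\in\beta\mathbb N:\ \lim_{j\to p}L(u_j)=0\ \text{ for all }L\in X^*\}.$$
This set is closed. It contains no principal ultrafilter, since $u_j\neq0$.

Finitely many functionals always have a common zero on the sphere of $Y$. So $0$ is in the weak closure of $\{u_j:j\in N_n\}$, and there is $p_n\in K$ with $N_n\in p_n$.

The map $n\mapsto p_n$ extends to a continuous map $\beta\mathbb N\to K$. It has a continuous left inverse, namely the extension to $\beta\mathbb N$ of the map that equals $n$ on $N_n$. Thus $K$ contains a homeomorphic copy of $\beta\mathbb N$, and so one of $\beta\mathbb N\setminus\mathbb N$.

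*The rotations.* We choose inductively $y_j=\omega_ju_j$, with $|\omega_j|=1$, and functionals $L_j$ satisfying (1). Suppose that $L_k$ has been chosen for $k<j$.

The disc $|1-\zeta|<2^{-k}$ subtends the angle $2\arcsin2^{-k}\le\pi2^{-k}$ at the origin. So the unimodular $\omega$ with
$$|1-\omega L_k(u_j)|<2^{-k}$$
lie in an arc of length $\pi2^{-k}$. For $k<j$ these arcs have total length less than $\pi$. Choose $\omega_j$ outside them. By Hahn–Banach, choose a unit functional $L_j$ with $L_j(y_j)=1$.

Since $|L(y_j)|=|L(u_j)|$ for all $L\in X^*$, we have $y_j\to0$ weakly along every $p\in K$. Apply the Lemma, and restrict $\Psi$ to the copy of $\beta\mathbb N\setminus\mathbb N$.

**(ii)** Choose signs $\sigma_j=\pm1$ with $\operatorname{Re}(\sigma_jz_j)\le0$. Put
$$y_j=(z_1,\dots,z_{j-1},\sigma_j,0,0,\dots),\qquad L_j=\sigma_je_j^*,$$
where $e_j^*$ is the $j$-th coordinate functional. These are unit vectors with $L_j(y_j)=1$. For $k<j$ we have $|1-L_k(y_j)|=|1-\sigma_kz_k|\ge1$. Also $y_j\to z$ weak-star. Apply the Lemma with $K=\beta\mathbb N\setminus\mathbb N$. ∎

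This completes the proof of Theorem 1. The remaining sections are supplements.

## 4. Every fiber: proof of Theorem 2

Write $L(y)$ for $y(L)$ when $y\in X^{**}$ and $L\in X^*$.

### A variant of the Lemma

*The Lemma still produces a separated family $K\times\mathbb H\to\mathcal M_z$ if the unit vectors $y_j$ are allowed to lie in $X^{**}$ and, for some $0<b\le1$, condition (1) is weakened to*
$$|1-L_j(y_j)|\le\varepsilon_j^2,\qquad |1-L_k(y_j)|\ge b\,2^{-k}\quad\text{for }k<j. \tag{1'}$$

To see this, define $x_j(w)$, $h_J$ and $c_J$ by the same formulas, with $h_J$ now defined on the open unit ball of $X^{**}$. The bound for $T_{kj}$, $k\ne j$, is multiplied by $1/b$. By (2),
$$T_{jj}=\frac{1+\varepsilon_js}{s+(1-L_j(y_j))/\varepsilon_j}\longrightarrow w.$$
So (3) still holds.

It remains to replace evaluation at $x_j(w)$. By Goldstine's theorem, there is an ultrafilter $\mathcal U_j$ on the closed unit ball of $X$ that converges weak-star to $y_j$. Put
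$$\varphi_j(w)(f)=\lim_{x\to\mathcal U_j}f\Big(\frac{w}{w+\varepsilon_j}\,x\Big),\qquad \Psi(p,w)=\lim_{j\to p}\varphi_j(w).$$
Then $\varphi_j(w)\in\mathcal M_{x_j(w)}$, so $\Psi(p,w)\in\mathcal M_z$. The function $w\mapsto\varphi_j(w)(f)$ is bounded by $\|f\|$, and it is holomorphic by Montel's theorem. As before, $\Psi$ is therefore continuous and holomorphic in $w$.

By uniform convergence, $h_J$ is weak-star continuous on $\{y\in X^{**}:\|y\|\le r\}$ for each $r<1$. Hence
$$\varphi_j(w)(g_t\circ h_J)=g_t\big(h_J(x_j(w))\big).$$
This gives (4), and the rest of the proof is unchanged.

### The case $\|z\|=1$

Choose unit functionals $\Lambda_j\in X^*$ such that $r_j=\Lambda_j(z)$ lies in $[1-\varepsilon_j^2,1]$. Put
$$\omega_j=\exp(i2^{-j}),\qquad y_j=\omega_jz,\qquad L_j=\overline{\omega_j}\,\Lambda_j.$$
Then $L_j(y_j)=r_j$. For $k<j$ we have $L_k(y_j)=r_ke^{-i\alpha}$ with $2^{-k-1}\le\alpha\le1/2$. Therefore
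$$|1-L_k(y_j)|=|e^{i\alpha}-r_k|\ge\sin\alpha\ge2^{-k-2}.$$
So (1′) holds with $b=1/4$. Since $y_j\to z$ in norm, we may take $K=\beta\mathbb N\setminus\mathbb N$.

### The case $\|z\|<1$

Let $b=1-\|z\|$, and take $Y$ and $N_n$ as in Section 3. Choose $u_j$ in the separable set
$$S=\{u\in z+Y:\ \|u\|=1\}$$
so that each set $\{u_j:j\in N_n\}$ is norm dense in $S$.

Finitely many functionals in $X^*$ vanish at a common nonzero $y\in Y$, and the ray $\{z+ty:t>0\}$ meets $S$. So $z$ is in the weak-star closure of $S$. Exactly as in Section 3, the set $K$ of ultrafilters along which $u_j\to z$ weak-star consists of free ultrafilters and contains a copy of $\beta\mathbb N$.

Inductively, let $\omega_j$ be a point nearest to $1$ in the compact set
$$\{\omega:\ |\omega|=1,\ \ |1-\omega L_k(u_j)|\ge b\,2^{-k}\ \text{ for all }k<j\}.$$
This set is nonempty, because the $k$-th condition excludes at most an arc of length $\pi2^{-k}$. Put $y_j=\omega_ju_j$, and choose a unit $L_j\in X^*$ with $|1-L_j(y_j)|\le\varepsilon_j^2$. Then (1′) holds.

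Fix $p\in K$ and $m\in\mathbb N$. Since $|L_k(z)|\le1-b$, the set of $j$ such that
$$|L_k(u_j)|<1-b/2\qquad\text{for all }k\le m$$
belongs to $p$. For such $j$, the conditions with $k\le m$ exclude nothing. The other conditions exclude arcs of total length at most $\pi2^{-m}$, so $|\omega_j-1|\le\pi2^{-m}$.

Thus $\omega_j\to1$ along $p$, and so $y_j\to z$ weak-star along $p$. Apply the variant of the Lemma, and restrict to a copy of $\beta\mathbb N\setminus\mathbb N$ in $K$. ∎

## 5. The parts of $\mathcal A_u(B_{c_0})$

Let $\mathcal A_u(B_{c_0})$ be the algebra of uniformly continuous holomorphic functions on the ball of $c_0$. We use the same classical background as [1].

* Polynomials in finitely many coordinates are dense in $\mathcal A_u(B_{c_0})$; see [8]. Hence its spectrum consists of the evaluations $\delta_z$ with $z\in\overline{\mathbb D}^{\,\mathbb N}$.
* In any uniform algebra, the distance $\rho(\varphi,\psi)=\sup\{|\psi(f)|:\|f\|\le1,\ \varphi(f)=0\}$ satisfies $\|\varphi-\psi\|=2\rho/(1+\sqrt{1-\rho^2})$; see [2, Theorem 2.8].
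* In the disc algebra, $\rho(\delta_a,\delta_b)=|a-b|/|1-\bar ab|$ for distinct $a,b\in\overline{\mathbb D}$.

**Theorem 3** ([1, Theorem 2.4]). *For $z,w\in\overline{\mathbb D}^{\,\mathbb N}$,*
$$\rho(\delta_z,\delta_w)=\sup_n\rho(\delta_{z_n},\delta_{w_n}),\qquad \|\delta_z-\delta_w\|=\sup_n\|\delta_{z_n}-\delta_{w_n}\|.$$
*In particular, $\delta_z$ and $\delta_w$ share a Gleason part exactly when the first supremum is less than $1$.*

**Proof.** Let $r$ be the first supremum. Functions of one coordinate give $\rho(\delta_z,\delta_w)\ge r$. For the reverse inequality we may assume $0<r<1$. As in the classical argument for the polydisc, we pass one analytic disc through both points.

If $z_n=w_n$, let $\gamma_n\equiv z_n$. Otherwise $z_n,w_n\in\mathbb D$, because $r<1$, and we put
$$\eta_n(\zeta)=\frac{z_n-\zeta}{1-\overline{z_n}\,\zeta},\qquad \gamma_n(\lambda)=\eta_n\Big(\frac{\lambda\,\eta_n(w_n)}{r}\Big).$$
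Then $\gamma=(\gamma_n)$ maps $\mathbb D$ into $\overline{\mathbb D}^{\,\mathbb N}$, with $\gamma(0)=z$ and $\gamma(r)=w$.

By the density of polynomials, $\lambda\mapsto\delta_{\gamma(\lambda)}(f)$ is holomorphic and bounded by $\|f\|$ for every $f\in\mathcal A_u(B_{c_0})$. The Schwarz lemma gives $\rho(\delta_z,\delta_w)\le r$.

The second formula follows from the first, since $\|\varphi-\psi\|$ is a continuous increasing function of $\rho(\varphi,\psi)$. ∎
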